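\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathsf{S}}
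\newcommand{\sT}{\mathsf{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\AF}{{}_c\mathrm{AF}}

\title[Asai periods and Asai--Flach norm relations]{On the integrality of Asai periods and Asai--Flach norm relations: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a real quadratic field. We give a short proof of two theorems of Groutides: the $\ell$-adic integrality of the unramified Asai period of a Hilbert modular form on arbitrary integral test data, and the divisibility by the Euler factor, modulo $p-1$, of the local factor in every integral Asai--Flach tame norm relation. Both are read off from one zeta integral with values in a completed Hecke algebra. A free action of $\mu_{p-1}$ on its terms gives the congruence, and Fourier inversion on $\Q_p$ takes the place of the cyclicity theorems used previously.
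\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The Asai--Flach classes of \cite{LLZ,Grossi} depend on a choice of test data at each prime, and so do the Asai periods of a Hilbert modular form. Groutides \cite{GroAsai} determined their integral behavior for all data in the lattices of Loeffler--Skinner--Zerbes \cite{LSZU}. Our purpose is to prove both of his main theorems by an elementary argument.

Fix a real quadratic field $E$ of discriminant $\Delta_E$. Put $G=\GL_2$ and $\sG=\mathrm{Res}_{E/\Q}\GL_2$, and let $\sG^*\subseteq\sG$ be the subgroup on which the determinant lies in $\GL_1$. Let $J\subseteq\sG(\Q_p)$ be an open compact subgroup and $A\subseteq\CC$ a subring. A pair $(\phi,g)$, consisting of a Schwartz function on $\Q_p^2$ and an element of $\sG(\Q_p)$, is \emph{$A$-integral of level $J$} if
\[
\vol\big(\Stab_{G(\Q_p)}(\phi)\cap gJg^{-1}\big)\cdot\phi\quad\text{takes values in }A,
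\]
where $\vol G(\Z_p)=1$. The levels of interest are $\sG(\Z_p)$ and its determinant level subgroup $\sG(\Z_p)[p]$, recalled in Section \ref{sec:notation}.

Let $\ff$ be a normalized Hilbert cuspidal eigenform for $E$, of level $\mathfrak n$ and weight $(\underline k,\underline t)$, with $k_i\geq2$, $t_i\geq0$ and $w:=k_1+2t_1=k_2+2t_2$. Write $\Pi_\ff$ for its automorphic representation, $\omega_{\Pi_\ff}$ for the central character and $L_\ff$ for its coefficient field. Let $\mathbf L_\ff$ be the completion of $L_\ff$ at a place above a prime $\ell\nmid\mathrm{Nm}(\mathfrak n)$, and let $S$ be a finite set of places containing $\infty$ and the divisors of $2\ell\Delta_E\mathrm{Nm}(\mathfrak n)$. The unramified Asai period $\cZ_\ff$ is the $G(\A^S)$-invariant linear form on $\cS((\A^S)^2)\otimes\Pi_\ff^S$ with value $1$ on the spherical vector $\ch((\hat\Z^S)^2)\otimes W^{\mathrm{sph}}$. It is given by the normalized zeta integrals of \cite{JPSS,Flicker}.

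\begin{theorem}[Theorem \ref{thm:period}]\label{thm:A}
Let $g\in\sG(\A^S)$ and $\Phi=\otimes_{p\notin S}\Phi_p\in\cS((\A^S)^2)$, and assume that every $(\Phi_p,g_p)$ is $\cO_{L_\ff}$-integral of level $\sG(\Z_p)$.
\begin{enumerate}
\item We have $\cZ_\ff(\Phi\otimes gW^{\mathrm{sph}})\in\cO_{\mathbf L_\ff}$.
\item If $(\Phi_p,g_p)$ is $\cO_{L_\ff}$-integral of level $\sG(\Z_p)[p]$ for all $p$ in a finite set $S_0$ disjoint from $S$, then
\[
\cZ_\ff(\Phi\otimes gW^{\mathrm{sph}})\prod_{\substack{p\in S_0\\ \Phi_p(0,0)\neq0}}L_p(\omega_{\Pi_\ff},0)^{-1}\ \in\ \prod_{p\in S_0}\big\langle p-1,\ L_p^{\As}(\Pi_\ff,0)^{-1}\big\rangle\subseteq\cO_{\mathbf L_\ff}.
\]
\end{enumerate}
\end{theorem}

For the second theorem, $S$ is any finite set of primes containing the divisors of $2\Delta_E$, the level $\sK\subseteq\sG^*(\A_{\mathrm f})$ is unramified outside $S$, and $c>1$ is prime to $6S$. A family $\underline\delta=(\delta_p)_{p\notin S}$ of integral data with determinant level,
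\[
\delta_p\in\cI_0\big(\sG^*(\Q_p)/\sG^*(\Z_p)[p],\Z[1/p]\big),
\]
gives classes $\AF_{\mathrm{mot},n}(\underline\delta)\in H^3_{\mathrm{mot}}(Y_{\sG^*}(\sK)\times_\Q\Q(\mu_n),\Q(2))$ for square-free $n$ prime to $cS$; see Section \ref{sec:classes}. Let $\cH_p^*$ be the spherical Hecke algebra of $\sG^*(\Q_p)$, and $\cP'_{p,\As}(X)$ the transpose of the Asai Euler polynomial.

\begin{theorem}[Theorem \ref{thm:norm}]\label{thm:B}
Let $p$ be a prime, and let $m=np$ be square-free and prime to $cS$.
\begin{enumerate}
\item For every family $\underline\delta$ as above,
\[
\mathrm{norm}^{\Q(\mu_m)}_{\Q(\mu_n)}\ \AF_{\mathrm{mot},m}(\underline\delta)=\cP^{\mathrm{cycl}}_{\Tr\delta_p}\cdot\AF_{\mathrm{mot},n}(\underline\delta),
\]
where the local factor is canonically attached to $\delta_p$ and satisfies
\[
\cP^{\mathrm{cycl}}_{\Tr\delta_p}\in\big\langle p-1,\ \cP'_{p,\As}(\Frob_p^{-1})\big\rangle\subseteq\cH_p^*(\Z[1/p])[\mathrm{Gal}(\Q(\mu_n)/\Q)].
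\]
\item For the integral family $\underline\delta_1$ given by \eqref{eq:delta1}, the local factor equals $\cP'_{p,\As}(\Frob_p^{-1})$.
\end{enumerate}
\end{theorem}

The proof runs as follows. We integrate the universal spherical Whittaker function against a local datum $\delta$, and obtain a series $Z(\delta)$ of Hecke operators. As usual, it becomes a finite sum on multiplication by the Euler factor. Two observations then suffice.
\begin{itemize}
\item If an open compact subgroup $U$ fixes the datum, the integral is a sum over $N\backslash G(\Q_p)/U$, with $N$ the upper unipotent subgroup. Each weight is $\vol(U)$ times a power of $p$, which gives integrality. At determinant level $\mu_{p-1}$ permutes the double cosets freely, and if $\phi(0,0)=0$ it preserves the terms of large degree. So $Z(\delta)$ is a finite sum modulo $p-1$ (Proposition \ref{prop:count}).
\item The coefficients of $Z(\delta)$ are Fourier coefficients of a function which determines $\delta$. So $Z$ is injective (Proposition \ref{prop:inj}), and an identity between zeta integrals is already an identity between test data.
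\end{itemize}

Motivic Asai--Flach norm relations were first proved in \cite{LLZ}, with a restriction on the split primes. Grossi \cite{Grossi} treated all unramified primes in Galois cohomology. Theorems \ref{thm:A} and \ref{thm:B} are due to Groutides, who proves the inert case in \cite{GroAsai} and imports the split case from \cite{GroRS}. Following \cite{LSZU}, he begins with a cyclicity theorem. At inert primes this requires a generalized Cartan decomposition and a double induction, and at split primes a theorem of Sakellaridis \cite{Sak}. He then transfers the problem to modules for the mirabolic subgroup, evaluates an auxiliary integral on an explicit basis, and concludes by density of principal series. The explicit formulas are needed again to descend to $\sG^*$.

We use no result from these two papers. Our local argument needs only the Iwasawa and Cartan decompositions, the classical Hecke relations and Fourier inversion, and it yields cyclicity as a by-product. The two observations above do not distinguish split from inert primes.

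In related work, Cai--Fan--Lai \cite{CFL} use the relative Satake isomorphism to study the existence of data giving the exact Euler factor, for a wide class of spherical varieties. The later papers \cite{GroRam,GroDen} study integrality of Rankin--Selberg zeta integrals for ramified representations, which we do not consider.

\subsection{Acknowledgments}
Several ingredients are borrowed. The use of a zeta integral to identify the operator in a norm relation, and the passage from local to global relations, come from \cite{LSZU,LSZG}. The datum \eqref{eq:delta1} and the computation of its integral are taken from \cite{Grossi,GroAsai}, and the function $\Xi$ of Section \ref{sec:fourier} appears in \cite{GroRS,GroAsai}. Our Fourier argument is an instance of local unfolding, as in \cite[\S9.5]{SV}. Zeta integrals are treated as formal series in \cite{KM,Moss,DS} and in \cite[\S4.3]{GHL}; the last also studies their Galois equivariance. Proposition \ref{prop:count}(2) is akin to the result of Kurinczuk--Matringe \cite{KM} that $\ell$-modular Rankin--Selberg $L$-factors are trivial when $p\equiv1\bmod\ell$.

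\tableofcontents

\section{General notation}\label{sec:notation}
Let $p$ be unramified in $E$, and let $F=E\otimes\Q_p$, with maximal order $\cO=\Z_p\oplus\Z_p\alpha$. If $p$ splits we take $\alpha=(0,1)$. Put $|y|_F=|\mathrm{Nm}_{F/\Q_p}y|_p$, and
\[
H=G(\Q_p),\qquad H^\circ=G(\Z_p),\qquad \Gamma=\sG(\Q_p)=\GL_2(F),\qquad K=\sG(\Z_p)=\GL_2(\cO).
\]
The subgroup $K[p]=\sG(\Z_p)[p]$ of $K$ is defined by $\det g\in1+p\cO$ if $p$ is inert, and by $\det g_2\in1+p\Z_p$ for $g=(g_1,g_2)$ if $p$ splits. In both cases
\begin{equation}\label{eq:det}
\det\big(H\cap gK[p]g^{-1}\big)\subseteq1+p\Z_p\qquad(g\in\Gamma).
\end{equation}
We write
\[
\bn(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad \ba(y)=\begin{bmatrix}y&0\\0&1\end{bmatrix},\qquad N=\bn(\Q_p),\qquad e=(0,1),
\]
and identify scalars with scalar matrices. Haar measures give volume $1$ to $H^\circ$, $K$, $\bn(\Z_p)$, $\Z_p$ and $\Z_p^\times$.

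Let $\cS$ be the space of complex Schwartz functions on $\Q_p^2$, and $\cS_0$ the subspace of those vanishing at the origin. For an open subgroup $J\subseteq K$, the group $H$ acts on $\cS\otimes C_c(\Gamma/J)$ by
\[
h\cdot(\phi\otimes\ch(gJ))=\phi((-)h)\otimes\ch(hgJ).
\]
The coinvariants are denoted by $\cI(\Gamma/J)$. The lattice $\cI(\Gamma/J,A)$ is the $A$-span of the classes $\phi\otimes\ch(gJ)$ for which $(\phi,g)$ is $A$-integral of level $J$. Using $\cS_0$ in place of $\cS$ defines $\cI_0(\Gamma/J,A)$. The trace from level $K[p]$ is given by
\[
\Tr\big(\phi\otimes\ch(gK[p])\big)=\phi\otimes\ch(gK)\in\cI:=\cI(\Gamma/K).
\]
We set $\phi_0=\ch(\Z_p^2)$ and $\delta_0=\phi_0\otimes\ch(K)$.

Let $\cH(A)$ be the convolution algebra of compactly supported $A$-valued functions on $K\backslash\Gamma/K$, with involution $\theta'(g)=\theta(g^{-1})$. Right translation makes $\cI$ a module over $\cH(\CC)$:
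\begin{equation}\label{eq:action}
\theta\cdot\big(\phi\otimes\ch(gK)\big)=\sum_{x\in\Gamma/K}\theta'(x)\,\phi\otimes\ch(gxK).
\end{equation}
The same definitions apply to $\Gamma^*=\sG^*(\Q_p)=\{g\in\Gamma:\det g\in\Q_p^\times\}$, with $K^*=K\cap\Gamma^*$ and $K^*[p]=K[p]\cap\Gamma^*$. We denote the resulting algebra and module by $\cH^*(A)$ and $\cI^*$. A subscript $p$ is added when the prime varies.

\section{Local theory}
In this section $p$ is any prime unramified in $E$, and $A\subseteq\CC$ is a subring containing $1/p$. The first two subsections set up classical material with coefficients in the Hecke algebra. We include proofs in order to fix the normalizations.

\subsection{Euler factors and the Whittaker function}
For $y,z\in F^\times$ put $\sS(z)=\ch(zK)$ and
\[
\sT(y)=\ch\{g\in M_2(\cO):\det g\in y\cO^\times\},
\]
so that $\sT(y)=0$ for $y\notin\cO$. We abbreviate $\sS=\sS(p)$. Let $\varpi$ denote $p$ in the inert case, and either of $\varpi_1=(p,1)$, $\varpi_2=(1,p)$ in the split case. Put $q=\#(\cO/\varpi)$. Recall (see \cite[\S4.6]{Bump}) that $\cH(A)$ is the polynomial ring over $A$ in the $\sT(\varpi)$ and the invertible variables $\sS(\varpi)$, and that
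\begin{equation}\label{eq:hecke}
\sT(\varpi)\sT(y)=\sT(\varpi y)+q\,\sS(\varpi)\sT(y/\varpi)\qquad(y\in\cO\cap F^\times).
\end{equation}
It follows that the products $\sS(z)\sT(y)$, with $z\in F^\times$ and $y\in\cO\cap F^\times$ taken modulo $\cO^\times$, form a basis of $\cH(A)$.

Let $\beta_\varpi,\gamma_\varpi$ be the roots of $X^2-\sT(\varpi)X+q\sS(\varpi)$ in an algebraic closure of the fraction field of $\cH(\CC)$. Let $R=\{\beta_p,\gamma_p\}$ if $p$ is inert. If $p$ splits, let $R$ consist of the four products of a root for $\varpi_1$ and a root for $\varpi_2$. Put $\cQ(X)=\prod_{\rho\in R}(1-\rho X/p)$, that is,
\begin{equation}\label{eq:Q}
\cQ(X)=\begin{cases}
1-\frac1p\sT(p)X+\sS X^2&p\text{ inert},\\[2pt]
1-\frac1p\sT(p)X+\big(\frac{1}{p^2}(\sT(p)^2-\sT(p^2))-\sS\big)X^2-\frac1p\sS\sT(p)X^3+\sS^2X^4&p\text{ split}.
\end{cases}
\end{equation}

\begin{defn}
The Asai Euler polynomial $\cP_{\As}(X)$ is $(1-\sS X^2)\cQ(X)$ if $p$ is inert, and $\cQ(X)$ if $p$ splits.
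\end{defn}

At $X=p^{-s}$ it specializes to the inverse Asai, respectively Rankin--Selberg, $L$-factor of an unramified representation. It is the polynomial of \cite[\S5.1]{GroAsai}, where the operator of index $p^2$ has to be read as the full Hecke operator $\sT(p^2)$ for this specialization to hold.

\begin{lem}\label{lem:series}
For $y\in F^\times$ let $D_y(X)=\sum_{j\in\Z}p^{-j}\sT(p^jy)X^j$. Then $\cQ(X)D_y(X)$ is a Laurent polynomial, and $\cP_\As(X)D_1(X)=1-\sS X^2$.
\end{lem}
\begin{proof}
By \eqref{eq:hecke}, $\sT(\varpi^j)=(\beta_\varpi^{j+1}-\gamma_\varpi^{j+1})/(\beta_\varpi-\gamma_\varpi)$ for $j\geq-1$. Hence for large $j$, the element $\sT(p^jy)$ is a fixed linear combination of the $\rho^j$ with $\rho\in R$. This gives the first claim. For $y=1$ the expression is valid for all $j\geq-1$, so $\cQ D_1$ is a polynomial of degree at most $\deg\cQ-2$. By \eqref{eq:Q} it is $1$ if $p$ is inert, and $1-\sS X^2$ if $p$ splits.
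\end{proof}

Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$, and put $\psi_F(a+b\alpha)=\psi(b)$ for $a,b\in\Q_p$. Then $\psi_F$ is trivial on $\Q_p$, and it is trivial on $y\cO$ exactly when $y\in\cO$. We use the following fact twice.
\begin{itemize}
\item[$(*)$] A right $K$-invariant function on $\Gamma$ which transforms on the left under $\bn(F)$ by $\psi_F$, or by $\psi_F^{-1}$, is determined by its values at the points $z\ba(y)$ with $z\in F^\times$ and $y\in\cO\cap F^\times$.
\end{itemize}
This follows from the Iwasawa decomposition, because the identity $\ba(y)\bn(x)=\bn(xy)\ba(y)$ for $x\in\cO$ forces the function to vanish at $z\ba(y)$ when $y\notin\cO$.

Define $W:\Gamma\to\cH(\CC)$ by Shintani's formula \cite{Shintani}:
\begin{equation}\label{eq:W}
W\big(z\,\bn(x)\ba(y)k\big)=\psi_F(x)\,|y|_F\,\sS(z)\sT(y)\qquad(k\in K).
\end{equation}
This is well defined, since the coset $z\bn(x)\ba(y)K$ determines $z$ and $y$ modulo $\cO^\times$, and $x$ modulo $y\cO$.

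\begin{lem}\label{lem:W}
For $\theta\in\cH(\CC)$ and $g\in\Gamma$ we have $\sum_{x\in\Gamma/K}\theta(x)W(gx)=\theta\,W(g)$.
\end{lem}
\begin{proof}
It suffices to check this on generators of the algebra, and it is clear for $\sS(\varpi)^{\pm1}$. For $\sT(\varpi)$ we may assume by $(*)$ that $g=z\ba(y)$ with $y\in\cO$. The support of $\sT(\varpi)$ is the disjoint union of $\varpi\ba(\varpi^{-1})K$ and the $q$ cosets $\bn(x)\ba(\varpi)K$ with $x\in\cO/\varpi$. So the sum is $|y|_F\sS(z)\big(q\sS(\varpi)\sT(y/\varpi)+\sT(\varpi y)\big)$, and \eqref{eq:hecke} applies.
\end{proof}

\subsection{The zeta integral}
The homomorphism $\deg g=v_p(\mathrm{Nm}_{F/\Q_p}\det g)$ grades $\cH(A)$, and $W(g)$ is homogeneous of degree $\deg g$. Let $\widehat\cH(A)$ be the ring of formal sums $\sum_{d\geq d_0}\theta_d$ with $\theta_d\in\cH(A)$ homogeneous of degree $d$. We define
\begin{equation}\label{eq:Z}
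\begin{split}
Z\big(\phi\otimes\ch(gK)\big)&=\int_{N\backslash H}\phi(eh)W(hg)\,dh\\
&=\int_{H^\circ}\int_{\Q_p^\times}\int_{\Q_p^\times}\phi(zek)\,\sS(z)\,W(\ba(y)kg)\,|y|_p^{-1}\,d^\times y\,d^\times z\,dk.
\end{split}
\end{equation}
As $k$ runs over $H^\circ$, the coset $kgK$ takes finitely many values $z_i\bn(x_i)\ba(y_i)K$. For the $i$-th value and $j=v_p(y)$,
\begin{equation}\label{eq:tail}
W(\ba(y)kg)\,|y|_p^{-1}=\psi_F(yx_i)\,|y_i|_F\,\sS(z_i)\,p^{-j}\sT(p^jy_i),\qquad\text{and }\psi_F(yx_i)=1\text{ for }j\gg0.
\end{equation}
Thus $v_p(y)$ and $v_p(z)$ are bounded below on the support of the integrand, whose degree is $4v_p(z)+2v_p(y)+\deg g$. In each degree the integrand is therefore locally constant and compactly supported. Since $dh$ is right invariant, we obtain a linear map $Z:\cI\to\widehat\cH(\CC)$.

\begin{lem}\label{lem:Z}
For $\phi\in\cS$ put $\phi^\flat=\phi-\phi(p^{-1}(-))\in\cS_0$. For $\delta\in\cI$, $\theta\in\cH(\CC)$ and $\xi=\ch(gK)$ we have:
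\begin{enumerate}
\item $Z(\theta\cdot\delta)=\theta'Z(\delta)$ and $Z(\phi^\flat\otimes\xi)=(1-\sS)Z(\phi\otimes\xi)$;
\item $\cP_\As(1)Z(\delta_0)=1$;
\item $\cQ(1)Z(\phi\otimes\xi)\in\cH(\CC)$ if $\phi\in\cS_0$;
\item $\cP_\As(1)Z(\delta)\in\cH(\CC)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first identity follows from \eqref{eq:action} and Lemma \ref{lem:W}, and the second from the substitution $z\mapsto pz$.

(2) By \eqref{eq:Z}, $Z(\delta_0)=(\sum_{i\geq0}\sS^i)D_1(1)$. Apply Lemma \ref{lem:series}.

(3) Here $v_p(z)$ takes only finitely many values on the support of the integrand. By \eqref{eq:tail}, $Z(\phi\otimes\xi)$ differs by an element of $\cH(\CC)$ from an $\cH(\CC)$-linear combination of the $D_{y_i}(1)$. Apply Lemma \ref{lem:series} again.

(4) Let $\delta=\phi\otimes\xi$. If $p$ is inert, then $\cP_\As(1)Z(\delta)=\cQ(1)Z(\phi^\flat\otimes\xi)$ and (3) applies. If $p$ splits, translate by $H$ so that $g=(1,g_2)$. Since $\cS=\cS_0+\CC\phi_0$, part (3) reduces us to $\phi=\phi_0$. The group $H^\circ$ fixes $\phi_0$ and acts transitively on $KgK/K$. Hence $\delta$ is a scalar multiple of $\phi_0\otimes\ch(KgK)=\ch(KgK)'\cdot\delta_0$, and we conclude by (1) and (2).
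\end{proof}

\subsection{Counting double cosets}

\begin{prop}\label{prop:count}
Let $\delta=\phi\otimes\ch(gK)$. Let $U$ be an open subgroup of $H\cap gKg^{-1}$ which fixes $\phi$, and suppose that $\vol(U)\phi$ takes values in $A$.
\begin{enumerate}
\item We have $Z(\delta)\in\widehat\cH(A)$.
\item If moreover $\phi\in\cS_0$ and $\det U\subseteq1+p\Z_p$, then $Z(\delta)\in\cH(A)+(p-1)\widehat\cH(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
Decomposing $\phi$ according to its non-zero values, we may assume that $\vol(U)\phi$ is a characteristic function and that $A=\Z[1/p]$. The integrand in \eqref{eq:Z} is right $U$-invariant, so
\begin{equation}\label{eq:sum}
Z(\delta)=\sum_{h\in N\backslash H/U}\tau(h),\qquad\tau(h)=\frac{\vol(U)\,\phi(eh)}{\vol_N(N\cap hUh^{-1})}\,W(hg),
\end{equation}
with finitely many non-zero terms in each degree. The denominator is the volume of an open compact subgroup of $N\simeq\Q_p$, hence a power of $p$. Therefore $\tau(h)\in\cH(A[\mu_{p^\infty}])$.

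Let $u\in\Z_p^\times$ act on $N\backslash H/U$ by $h\mapsto\ba(u)h$. This preserves $eh$, the denominator and the degree. In \eqref{eq:W} it replaces $\psi_F(x)$ by $\psi_F(ux)$. Hence
\begin{equation}\label{eq:galois}
\tau(\ba(u)h)=\sigma_u(\tau(h)),
\end{equation}
where $\sigma_u\in\mathrm{Gal}(\Q(\mu_{p^\infty})/\Q)$ raises $p$-power roots of unity to the $u$-th power. Each homogeneous component of $Z(\delta)$ is thus Galois invariant, so its coefficients lie in $\Q\cap A[\mu_{p^\infty}]=A$. This proves (1).

Under the hypotheses of (2), $\det h$ is well defined in $\Q_p^\times/(1+p\Z_p)$ for $h\in N\backslash H/U$. So the subgroup $\mu_{p-1}\subseteq\Z_p^\times$ acts freely on $N\backslash H/U$. Write $h=z\ba(y)k$. Since $\phi\in\cS_0$, the valuation $v_p(z)$ is bounded when $\tau(h)\neq0$, and so $v_p(y)$ is large in every non-zero term of large degree. By \eqref{eq:tail} these terms lie in $\cH(A)$, and by \eqref{eq:galois} they are then constant on $\mu_{p-1}$-orbits. Each component of large degree therefore lies in $(p-1)\cH(A)$.
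\end{proof}

\subsection{Fourier inversion}\label{sec:fourier}

\begin{prop}\label{prop:inj}
The map $Z:\cI\to\widehat\cH(\CC)$ is injective.
\end{prop}
\begin{proof}
Write $\delta\in\cI$ as a finite sum $\sum_i\varphi_i\otimes\ch(g_iK)$ with distinct double cosets $Hg_iK$. Averaging $\varphi_i$ over $U_i=H\cap g_iKg_i^{-1}$ does not change $\delta$, so we may assume that $U_i$ fixes $\varphi_i$. Define a function $\Xi$ on $\Gamma/K$, supported on these double cosets, by
\[
\Xi(hg_iK)=\vol(U_i)\,\varphi_i(eh)\qquad(h\in H).
\]
It is left invariant under $N$ and $\ba(\Q_p^\times)$, since these groups fix $e$. Put
\[
\widehat\Xi(g)=\int_{\Q_p}\Xi(\bn(b\alpha)g)\,\psi(b)\,db.
\]
The integrand has compact support. Indeed, let a bar denote the non-trivial automorphism of $F/\Q_p$. If $\bn(b\alpha)\in H\gamma$ with $\gamma$ in the compact set $\bigcup_ig_iKg^{-1}$, then $\bn(b(\alpha-\bar\alpha))=\bar\gamma^{-1}\gamma$, which bounds $b$. The function $\widehat\Xi$ is right $K$-invariant and transforms under $\bn(F)$ by $\psi_F^{-1}$.

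The map $h\mapsto hg_i$ identifies $N\backslash H/U_i$ with $N\backslash Hg_iK/K$. So formula \eqref{eq:sum}, which needs no integrality, gives
\[
Z(\delta)=\sum_{g\in N\backslash\Gamma/K}\frac{\Xi(g)\,W(g)}{\vol_N(N\cap gKg^{-1})}.
\]
The double cosets contributing to the basis element $\sS(z)\sT(y)$ are those of $\bn(b\alpha)z\ba(y)$, where $b$ runs over $\Q_p$ modulo the open compact subgroup $\{b:b\alpha\in\Q_p+y\cO\}$. The denominator is $\vol(\Q_p\cap y\cO)$ for all of them. By \eqref{eq:W}, the coefficient of $\sS(z)\sT(y)$ in $Z(\delta)$ is a positive multiple of $\widehat\Xi(z\ba(y))$.

Now suppose that $Z(\delta)=0$. Then $\widehat\Xi=0$ by $(*)$. For $g\in\Gamma$ and $t\in\Q_p^\times$ we obtain
\[
0=\widehat\Xi(\ba(t)g)=|t|_p\int_{\Q_p}\Xi(\bn(b\alpha)g)\,\psi(tb)\,db.
\]
The Fourier transform of the Schwartz function $b\mapsto\Xi(\bn(b\alpha)g)$ thus vanishes on $\Q_p^\times$, hence everywhere. It follows that $\Xi=0$. Each $\varphi_i$ then vanishes on the dense set $eH=\Q_p^2\smallsetminus\{0\}$, and so $\delta=0$.
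\end{proof}

\subsection{Local factors}
Put $\nu=\#\GL_2(\mathbf F_p)=p(p-1)^2(p+1)$ and $\phi_1=\nu\ch(e+p^2\Z_p^2)$. The distinguished datum is
\begin{equation}\label{eq:delta1}
\delta_1=\phi_1\otimes\big[\ch(K[p])-\ch(\bn(\alpha/p)K[p])\big].
\end{equation}
For $\Gamma^*$ it is defined by the same formula with $K^*[p]$.

\begin{thm}\label{thm:local}
The $\cH(\CC)$-module $\cI$ is free on $\delta_0$. The unique operator $\cP_\delta$ with $\delta=\cP_\delta\cdot\delta_0$ is given by
\begin{equation}\label{eq:main}
\cP_\delta'=\cP_\As(1)\,Z(\delta),
\end{equation}
and it has the following properties.
\begin{enumerate}
\item If $\delta\in\cI(\Gamma/K,A)$, then $\cP_\delta\in\cH(A)$.
\item If $\delta\in\cI_0(\Gamma/K[p],A)$, then $\cP'_{\Tr\delta}\in\langle p-1,\cP_\As(1)\rangle\subseteq\cH(A)$.
\item If $\delta\in\cI(\Gamma/K[p],A)$, then $(1-\sS)\cP'_{\Tr\delta}$ lies in the same ideal.
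\item We have $\delta_1\in\cI_0(\Gamma/K[p],\Z[1/p])$ and $\cP_{\Tr\delta_1}=\cP'_\As(1)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:inj} and Lemma \ref{lem:Z}(1),(2), the equation $\delta=\theta\cdot\delta_0$ is equivalent to $\theta'=\cP_\As(1)Z(\delta)$. By Lemma \ref{lem:Z}(4) it has exactly one solution in $\cH(\CC)$. This proves freeness and \eqref{eq:main}.

In (1)--(3) we may assume that $\delta=\phi\otimes\ch(gJ)$ for an integral pair of the relevant level $J$. Put $U=\Stab_H(\phi)\cap gJg^{-1}$. Part (1) is immediate from \eqref{eq:main} and Proposition \ref{prop:count}(1). In (2), Proposition \ref{prop:count}(2) applies by \eqref{eq:det}, and gives $Z(\Tr\delta)=Z_1+(p-1)Z_2$ with $Z_1\in\cH(A)$ and $Z_2\in\widehat\cH(A)$. Thus
\[
\cP'_{\Tr\delta}=\cP_\As(1)Z_1+(p-1)\cP_\As(1)Z_2 .
\]
This equation shows that the series $\cP_\As(1)Z_2\in\widehat\cH(A)$ is finite, so it lies in $\cH(A)$ and (2) follows. For (3), apply the same argument to $\phi^\flat$, with the same $U$, and use Lemma \ref{lem:Z}(1).

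For (4), note that $1+pM_2(\Z_p)$ is a pro-$p$ group of volume $1/\nu$. Intersecting with it shows that $\nu\vol(U)\in\Z[1/p]$ for every open compact subgroup $U\subseteq H$. So both terms of $\delta_1$ are integral.

It remains to show that $Z(\Tr\delta_1)=1$. In \eqref{eq:Z} only $z\in\Z_p^\times$ contributes, and we absorb $z$ into $k$. Then $k$ runs over the stabilizer of $e$ modulo $p^2$, which has volume $1/(p^2(p^2-1))$. Such a $k$ is of the form $\bn(x)\ba(u)k_1$ with $x\in\Z_p$, $u\in\Z_p^\times$ and $k_1\equiv1\bmod p^2$. The element $k_1$ fixes both cosets $K$ and $\bn(\alpha/p)K$, and $\bn(x)\ba(u)$ does not affect the integral over $y$. Hence
\[
Z(\Tr\delta_1)=\frac{\nu}{p^2(p^2-1)}\int_{\Q_p^\times}\big(1-\psi(y/p)\big)\,|y|_p\,\sT(y)\,d^\times y=\frac{p-1}{p}\Big(1+\frac1{p-1}\Big)=1,
\]
since the integrand vanishes outside $\Z_p^\times$, where $\psi(y/p)$ has average $-1/(p-1)$.
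\end{proof}

\begin{rem}
For inert $p$, \cite[\S3.4]{GroAsai} gives slightly sharper forms of (2) and (3), and these follow too. By Lemma \ref{lem:Z}(3), the proof of (2) works with $\cQ$ in place of $\cP_\As$ and gives $\cQ(1)Z(\Tr\delta)\in\langle p-1,\cQ(1)\rangle$. Multiplying by $1-\sS$ yields $\cP'_{\Tr\delta}\in\langle(p-1)(1-\sS),\cP_\As(1)\rangle$ in case (2). Applying the containment to $\phi^\flat$ yields $\cP'_{\Tr\delta}\in\langle p-1,\cQ(1)\rangle$ in case (3).
\end{rem}

\section{Periods of Hilbert modular forms}

\subsection{Hecke eigensystems}
We return to the setting of Theorem \ref{thm:A}. For $p\notin S$, the algebra $\cH_p(\CC)$ acts on $W^{\mathrm{sph}}$ through a character $\Theta_p$. It sends $\sT(\varpi)$ to a Hecke eigenvalue of $\ff$, and $\sS(\varpi)$ to $\omega_{\Pi_\ff}(\varpi)=q^{w-2}\epsilon_\ff(\varpi)$, where $\epsilon_\ff$ is the nebentype. So for $A_p=\cO_{L_\ff}[1/p]$ we have
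\[
\Theta_p(\cH_p(A_p))\subseteq A_p\subseteq\cO_{\mathbf L_\ff},
\]
the last inclusion holding because $p\neq\ell$. The two local $L$-factors in Theorem \ref{thm:A} are
\[
L_p^\As(\Pi_\ff,0)^{-1}=\Theta_p(\cP_{p,\As}(1)),\qquad L_p(\omega_{\Pi_\ff},0)^{-1}=\Theta_p(1-\sS)=1-p^{2(w-2)}\epsilon_p,
\]
where $\epsilon_p$ is the value of $\epsilon_\ff$ at $p\in(E\otimes\Q_p)^\times$. The order of $\epsilon_\ff$ divides $h_E^+\cdot\#(\cO_E/\mathfrak n)^\times$, with $h_E^+$ the narrow class number.

\subsection{The global period}

\begin{thm}\label{thm:period}
For $g\in\sG(\A^S)$ and $\Phi=\otimes_{p\notin S}\Phi_p$, put $\delta_p=\Phi_p\otimes\ch(g_pK_p)$. Then
\begin{equation}\label{eq:product}
\cZ_\ff(\Phi\otimes gW^{\mathrm{sph}})=\prod_{p\notin S}\Theta_p(\cP'_{\delta_p}),
\end{equation}
and both assertions of Theorem \ref{thm:A} hold. If $\ell\nmid h_E^+\cdot\#(\cO_E/\mathfrak n)^\times$, then the factor $L_p(\omega_{\Pi_\ff},0)^{-1}$ may be omitted from the second assertion at every $p$ with $\epsilon_p\neq1$.
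\end{thm}
\begin{proof}
With the data away from $p$ fixed, $\cZ_\ff$ defines a linear form $\lambda$ on $\cI_p$. By \eqref{eq:action} it satisfies $\lambda(\theta\cdot\delta_0)=\Theta_p(\theta')\lambda(\delta_0)$, so $\lambda(\delta_p)=\Theta_p(\cP'_{\delta_p})\lambda(\delta_0)$. Applying this at the finitely many primes with $\delta_p\neq\delta_0$ gives \eqref{eq:product}. Since $W^{\mathrm{sph}}$ generates $\Pi_\ff^S$, this also shows that the normalized period is unique.

Now assume the hypotheses of Theorem \ref{thm:A}, and apply Theorem \ref{thm:local} with $A=A_p$. By part (1), every factor in \eqref{eq:product} lies in $\cO_{\mathbf L_\ff}$. By parts (2) and (3), the factor at $p\in S_0$ lies in $\langle p-1,L_p^\As(\Pi_\ff,0)^{-1}\rangle$, after multiplication by $L_p(\omega_{\Pi_\ff},0)^{-1}$ if $\Phi_p(0,0)\neq0$. This proves Theorem \ref{thm:A}.

For the last claim, if $\ell\nmid p-1$ then the ideal at $p$ is the unit ideal. Otherwise $L_p(\omega_{\Pi_\ff},0)^{-1}\equiv1-\epsilon_p\bmod\ell$. This is a unit, because $\epsilon_p$ is a non-trivial root of unity of order prime to $\ell$.
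\end{proof}

\section{Asai--Flach norm relations}

\subsection{Descent to the smaller group}

\begin{prop}\label{prop:star}
The $\cH^*(\CC)$-module $\cI^*$ is free on $\delta_0$, and parts (1)--(4) of Theorem \ref{thm:local} hold for $\Gamma^*$, $K^*$, $K^*[p]$ and $\cH^*$.
\end{prop}
\begin{proof}
The open subgroup $\Gamma^*K=\{g\in\Gamma:\det g\in\Q_p^\times\cO^\times\}$ contains $H$, and $\Gamma^*/K^*=\Gamma^*K/K$. The groups $K^*$ and $K$ have the same orbits on this set. Indeed, every $K$-orbit contains some $tK$ with $t$ diagonal, and $KtK=K^*\ba(\cO^\times)tK=K^*tK$. Hence $\cH^*(A)$ is the subalgebra of $\cH(A)$ of functions supported on $\Gamma^*K$, and $\cI^*$ is the corresponding direct summand of $\cI$, compatibly with \eqref{eq:action}. By \eqref{eq:Q}, this subalgebra contains the coefficients of $\cP_\As$. For $g\in\Gamma^*$ and $J\in\{K,K[p]\}$ we have $H\cap g(J\cap\Gamma^*)g^{-1}=H\cap gJg^{-1}$, so the two notions of integral pair agree.

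Let $\pi$ denote multiplication by $\ch(\Gamma^*K)$, both on $\cH(A)$ and on $\cI$. It is an $\cH^*(A)$-linear projection onto $\cH^*(A)$, respectively $\cI^*$, and $\pi(\theta\cdot\delta_0)=\pi(\theta)\cdot\delta_0$. For $\delta\in\cI^*$, uniqueness gives $\cP_\delta=\pi(\cP_\delta)\in\cH^*(\CC)$. This proves freeness, (1) and (4). For (2) and (3), apply $\pi$ to an expression $(p-1)\theta_1+\cP_\As(1)\theta_2$.
\end{proof}

\subsection{The classes and their local factors}\label{sec:classes}
Take $S$ and $c$ as in Theorem \ref{thm:B}, and write $\sK=\sK_S\times\prod_{p\notin S}K_p^*$. For square-free $n$ prime to $S$, let $\sK[n]$ be obtained from $\sK$ by replacing $K_p^*$ with $K_p^*[p]$ for each $p\mid n$. The classes are defined, exactly as in \cite[\S5.2]{GroAsai}, by means of two geometric constructions.
\begin{enumerate}
\item[(a)] The Asai--Flach map (\cite[\S6.1]{Grossi}, in the formalism of \cite[\S3]{LSZU}) is a linear map
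\[
\mathcal{AF}:\cS_0(\A_{\mathrm f}^2,\Q)\otimes C_c^\infty(\sG^*(\A_{\mathrm f}),\Q)\longrightarrow H^3_{\mathrm{mot}}(Y_{\sG^*},\Q(2)),
\]
where $Y_{\sG^*}$ is the Shimura variety at infinite level. It factors through the $G(\A_{\mathrm f})$-coinvariants, and it is $\sG^*(\A_{\mathrm f})$-equivariant for right translation on the second factor.
\item[(b)] There are isomorphisms $Y_{\sG^*}(\sK[n])\simeq Y_{\sG^*}(\sK)\times_\Q\Q(\mu_n)$, compatible as $n$ varies (see \cite[\S5.4]{LSZG}). For $p\notin S$ prime to $n$, they carry the action of $\theta\in\cH_p^*(\Q)$ to that of $\theta^{\mathrm{cycl}}$. Here $\theta\mapsto\theta^{\mathrm{cycl}}$ is the ring homomorphism
\[
\ch(K_p^*gK_p^*)\longmapsto\ch(K_p^*gK_p^*)\,\Frob_p^{v_p(\det g)},
\]
and $\Frob_p\in\mathrm{Gal}(\Q(\mu_n)/\Q)$ is the arithmetic Frobenius.
\end{enumerate}
Fix an integral datum $\delta_S$ of level $\sK_S$ at the primes in $S$, whose Schwartz functions vanish at the origin. For a family $\underline\delta$ and square-free $n$ prime to $cS$, set
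\[
z_n=\mathcal{AF}\Big(\delta_S\otimes\bigotimes_{p\mid n}\delta_p\otimes\bigotimes_{p\notin S,\ p\nmid n}\delta_0\Big)\in H^3_{\mathrm{mot}}(Y_{\sG^*}(\sK[n]),\Q(2)).
\]
Then $\AF_{\mathrm{mot},n}(\underline\delta)$ is the image under (b) of $\big(c^2-\prod_{r\mid c}\sS(r)^{v_r(c)}\big)z_n$, where $r$ runs over primes. The factor involving $c$ serves to make the \'etale realizations integral, as in \cite[Proposition 9.5.2]{LSZU}. It plays no part in the norm relations.

\begin{thm}\label{thm:norm}
Let $\cP_{\Tr\delta_p}\in\cH_p^*(\Z[1/p])$ be the unique operator with $\Tr\delta_p=\cP_{\Tr\delta_p}\cdot\delta_0$. Then both assertions of Theorem \ref{thm:B} hold with the local factor $\cP^{\mathrm{cycl}}_{\Tr\delta_p}$.
\end{thm}
\begin{proof}
The operator exists by Proposition \ref{prop:star}. The identity defining it also holds in the coinvariants with rational coefficients, since coinvariants commute with extension of scalars from $\Q$ to $\CC$.

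Fix the components away from $p$ of the datum defining $z_n$. Because of the condition on $\delta_S$, any rational Schwartz function may be inserted at $p$. Pushforward from level $\sK[m]$ to level $\sK[n]$ is the sum of the translates by $K_p^*/K_p^*[p]$. By (a), it takes $z_m$ to the value of $\mathcal{AF}$ on the datum with $p$-component $\Tr\delta_p=\cP_{\Tr\delta_p}\cdot\delta_0$, which is $\cP_{\Tr\delta_p}\cdot z_n$. The factor involving $c$ commutes with these operations, and (b) identifies the pushforward with the norm. This proves the norm relation.

Finally, the coefficient of $X^j$ in $\cP'_{p,\As}(X)$ is supported where $v_p(\det g)=-j$, so
\[
\cP'_{p,\As}(1)^{\mathrm{cycl}}=\cP'_{p,\As}(\Frob_p^{-1}).
\]
By Proposition \ref{prop:star}, $\cP_{\Tr\delta_p}$ lies in $\langle p-1,\cP'_{p,\As}(1)\rangle\subseteq\cH_p^*(\Z[1/p])$, and it equals $\cP'_{p,\As}(1)$ for the datum \eqref{eq:delta1}. Applying $\theta\mapsto\theta^{\mathrm{cycl}}$ completes the proof.
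\end{proof}

\begin{thebibliography}{LSZ22b}

\bibitem[Bum97]{Bump} D. Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[CFL24]{CFL} L. Cai, Y. Fan and S. Lai, \emph{Euler systems and relative Satake isomorphism}, arXiv:2410.18392.

\bibitem[DS26]{DS} S. Dhar and H. Sharma, \emph{Asai gamma factors and distinction in families}, arXiv:2603.02699.

\bibitem[Fli88]{Flicker} Y. Flicker, \emph{Twisted tensors and Euler products}, Bull. Soc. Math. France \textbf{116} (1988).

\bibitem[GHL14]{GHL} H. Grobner, M. Harris and E. Lapid, \emph{Whittaker rational structures and special values of the Asai $L$-function}, arXiv:1408.1840.

\bibitem[Grs20]{Grossi} G. Grossi, \emph{On norm relations for Asai--Flach classes}, Int. J. Number Theory \textbf{16} (2020); arXiv:1810.02273.

\bibitem[Gro24a]{GroRS} A. Groutides, \emph{On Rankin--Selberg integral structures and Euler systems for $\GL_2\times\GL_2$}, arXiv:2407.01377.

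\bibitem[Gro24b]{GroAsai} A. Groutides, \emph{On integral aspects of Asai periods and Euler systems for $\mathrm{Res}_{E/\Q}\GL_2$}, arXiv:2409.17888.

\bibitem[Gro25]{GroRam} A. Groutides, \emph{Integrality of $\GL_2\times\GL_2$ Rankin--Selberg integrals for ramified representations}, arXiv:2501.16972.

\bibitem[Gro26]{GroDen} A. Groutides, \emph{Explicit denominator bounds for primitive Beilinson--Flach Euler systems}, arXiv:2612.05691.

\bibitem[JPSS83]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983).

\bibitem[KM17]{KM} R. Kurinczuk and N. Matringe, \emph{Rankin--Selberg local factors modulo $\ell$}, Selecta Math. \textbf{23} (2017); arXiv:1408.5252.

\bibitem[LLZ18]{LLZ} A. Lei, D. Loeffler and S. L. Zerbes, \emph{Euler systems for Hilbert modular surfaces}, Forum Math. Sigma \textbf{6} (2018), e23.

\bibitem[LSZ22a]{LSZU} D. Loeffler, C. Skinner and S. L. Zerbes, \emph{An Euler system for $\mathrm{GU}(2,1)$}, Math. Ann. \textbf{382} (2022); arXiv:2010.10946.

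\bibitem[LSZ22b]{LSZG} D. Loeffler, C. Skinner and S. L. Zerbes, \emph{Euler systems for $\mathrm{GSp}(4)$}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Mos14]{Moss} G. Moss, \emph{Interpolating local constants in families}, arXiv:1403.3914.

\bibitem[Sak13]{Sak} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. \textbf{135} (2013).

\bibitem[SV17]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Shi76]{Shintani} T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. \textbf{52} (1976).

\end{thebibliography}
\end{document}
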